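# Exact critical temperature, condensate and stability of rotating holographic superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $s$-wave holographic superconductors on the rotating $AdS_{3+1}$ black string in the probe limit, without approximating the field equations. For a wide enough cylinder threaded by any magnetic flux, we identify the absolute minimum of the free energy and obtain the exact critical temperature. At zero flux it oscillates with the rotation velocity $v$. At the London flux, which is the case treated in the earlier analytic work, it is proportional to $(1-v^2)^{3/4}\sqrt\rho$ and has no minimum. For this flux we prove that a unique nodeless condensate exists at every $T<T_c$. We bound it at all such temperatures and find the exact limit $\langle\mathcal O_2\rangle\to\rho\sqrt{1-v^2}$ as $T\to0$. We also prove that it minimizes the free energy on slices that cross the horizon, which gives nonlinear energy stability.

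Keywords: Rotating holographic superconductors, gauge/gravity duality, Little–Parks effect.

## I. Introduction

A charged scalar can condense outside an AdS black hole [1]. Through the gauge/gravity correspondence this gives a model of a strongly coupled superconductor [2]. Much of the analytic understanding of the model comes from the variational treatment of Siopsis and Therrien [3]. The critical eigenvalue has also been studied through Heun's equation [4], and the Ginzburg–Landau coefficients through perturbation theory [5].

Rotation was introduced by Sonner [6]. For the rotating black string [7], Lin and Abdalla [8] estimated the critical temperature. Srivastav and Gangopadhyay [9] then obtained the condensate near $T_c$ by the matching and Sturm–Liouville methods. Both papers assume a homogeneous condensate and report that $T_c$ first falls and then rises with rotation. Other rotating backgrounds have since been treated numerically; see [10].

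Stability was examined by Kanno and Soda [11]. Tian, Wu and Zhang [12] defined a free energy on horizon-crossing slices which decreases in time, and argued that its absolute minimum is dynamically stable. Recently Yu [13] proved, in the probe limit, that a nodeless condensate minimizes the energy at fixed charge on slices of constant static time and is linearly stable. The corresponding statement for the functional of [12] was left open there.

In this paper we obtain three results which, to our knowledge, are new.

1. On a wide cylinder with arbitrary flux, we find the absolute minimum of the free energy among all equilibrium configurations, including inhomogeneous ones. This fixes $T_c$ exactly. A general flux forces a superflow, which spoils the usual convexity argument.
2. At the London flux, we prove existence of the condensate and bounds on it at every $T<T_c$. These bounds become exact at $T_c$ and at $T=0$.
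3. We prove the minimum property left open in [13], for any rotation.

The first and third results use the classical device of dividing the scalar by a positive solution (see [14]). Without superflow, the minimum property in the first result is essentially that of [13].

Section II sets up the model. Section III determines the critical temperature, and section IV the condensation values. Section V treats stability, and section VI summarizes.

## II. Setting up of the model

The background, with unit AdS radius, is
$$ds^2=-f(\Xi dt-a\,d\varphi)^2+r^2(a\,dt-\Xi d\varphi)^2+\frac{dr^2}{f}+r^2d\theta^2,\qquad f=r^2-\frac{r_0^3}{r}. \tag{1}$$
Its boundary metric is $\mathcal N^2(-dt^2+d\varphi^2)+d\theta^2$, with $\mathcal N^2=\Xi^2-a^2$. Refs. [8, 9] take $\Xi=1+a^2$, so their $t$ is not the boundary proper time.

We rename $\mathcal Nt$ as $t$ and put $y=\mathcal N\varphi$, with period $L$. We give $\theta$ an arbitrary period, which enters none of our estimates. Define
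$$v=\frac a\Xi,\quad \gamma=\frac1{\sqrt{1-v^2}},\quad \tau=r_0\gamma(t-vy),\quad x=r_0\gamma(y-vt),\quad \vartheta=r_0\theta,\quad z=\frac{r_0}r .$$
As is well known [7], the metric is then locally static:
$$ds^2=\frac1{z^2}\Big(-g\,d\tau^2+\frac{dz^2}g+dx^2+d\vartheta^2\Big),\qquad g=1-z^3. \tag{2}$$
The horizon generator and the temperature are
$$\xi=\partial_t+v\partial_y=\frac{r_0}{\gamma}\partial_\tau,\qquad T=\frac{3r_0}{4\pi\gamma}. \tag{3}$$

The matter Lagrangian is
$$\mathcal L=-\tfrac14F_{\alpha\beta}F^{\alpha\beta}-|D\Psi|^2-m^2|\Psi|^2,\qquad D=\partial-iA,\qquad m^2=\Delta(\Delta-3).$$
We allow any $\Delta\ge1$ and write $\Psi=z^\Delta U/\sqrt2$ and $s=z^{2\Delta-2}$. The absence of a source means $sD_zU\to0$ at $z=0$. The condensate is $\langle\mathcal O_\Delta\rangle=r_0^\Delta U|_{z=0}$.

Equilibrium fields are invariant under $\xi$, with $A_\tau=0$ at the horizon. They may depend on $z$, $x$ and $\vartheta$, and $x$ has period $\ell=r_0\gamma L$. On the boundary $A=\mu\,dt+\nu\,dy$. The chemical potential is $\mu_*=A\cdot\xi=\mu+v\nu>0$, and the flux through the cylinder is $\nu L$.

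Two dimensionless combinations of these data matter:
$$\lambda=A_\tau|_{z=0}=\frac{3\mu_*}{4\pi T},\qquad u=\min_{N\in\mathbb Z}\Big|v+\frac{\nu-2\pi N/L}{\gamma^2\mu_*}\Big|\le\frac{\pi}{\gamma^2\mu_*L}. \tag{4}$$
The distance of $A_x|_{z=0}$ from the lattice $2\pi\mathbb Z/\ell$ is $k=u\lambda$. Thus $u$ is the smallest superfluid velocity relative to the horizon that flux quantization allows.

We call a flux with $u=0$ the *London flux*. Refs. [8, 9] set both $A_t$ and $A_\varphi$ to zero at the horizon. This forces $A_x\equiv0$, so they work at $u=0$.

The scalar action contains the total derivative $\partial_z(\Delta z^{2\Delta-3}g|U|^2)$, which either integrates to zero or is removed by the usual counterterm. The grand potential per unit area is then $r_0^3\mathcal G/2$, where
$$\begin{aligned}\mathcal G=\Big\langle\int_0^1\!dz\Big[&s\big(g|D_zU|^2+|D_xU|^2+|D_\vartheta U|^2+\Delta^2z|U|^2\big)+g(F_{zx}^2+F_{z\vartheta}^2)+F_{x\vartheta}^2\\&-(\partial_zA_\tau)^2-\frac{(\partial_xA_\tau)^2+(\partial_\vartheta A_\tau)^2+sA_\tau^2|U|^2}{g}\Big]\Big\rangle .\end{aligned} \tag{5}$$
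The brackets average over $x$ and $\vartheta$. Gauss's law says that $A_\tau$ *maximizes* (5), and we always impose it. Inserting any other $A_\tau$ with the same boundary values therefore gives a lower bound on $\mathcal G$.

## III. Critical temperature from the free energy

### A. Radial solutions

We first consider $U=F(z)e^{2\pi iNx/\ell}$, $A_x=2\pi N/\ell\pm h(z)$ and $A_\tau=\phi(z)$, with $h(0)=k$. Then
$$\mathcal G=S[F]+\int_0^1(gh'^2+sF^2h^2)\,dz-\lambda^2C[F], \tag{6}$$
where
$$S[F]=\int_0^1s(gF'^2+\Delta^2zF^2)\,dz,\qquad C[F]=\min_{\chi(0)=1,\ \chi(1)=0}\int_0^1\Big(\chi'^2+\frac{sF^2\chi^2}g\Big)dz .$$
The minimizing $\chi$ is $\phi/\lambda$, and the field equations are
$$(sgF')'=s\Big(\Delta^2z+h^2-\frac{\phi^2}g\Big)F,\qquad \phi''=\frac{sF^2}g\phi,\qquad (gh')'=sF^2h. \tag{7}$$
The potential $\phi$ is non-negative and convex, and $\sigma\equiv-\phi'(0)=\lambda C$. Hence
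$$\lambda(1-Cz)\le\phi\le\lambda(1-z), \tag{8}$$
and $\phi/(1-z)$ is decreasing.

To show that (6) has a minimum, we use the Cauchy–Schwarz inequality in the form
$$|F(z)-F(\tfrac12)|^2\le\omega(z)\int_0^1sgF'^2dz,\qquad \omega(z)=\Big|\int_{1/2}^z\frac{dz'}{sg}\Big|,\qquad \int_0^1s\,\omega\,dz<\infty. \tag{9}$$
It gives $F^2\le{\rm const}\,(1+\omega)S[F]$. By the Arzelà–Ascoli theorem and dominated convergence, sets on which $S$ is bounded are precompact in $L^2(s\,dz)$.

The test function $\chi=(1-z/z_1)_+$ gives
$$C[F]\le\frac1{z_1}+\int_0^{z_1}sF^2dz\le\frac1{z_1}+\epsilon(z_1)S[F], \tag{10}$$
where $\epsilon(z_1)\to0$ as $z_1\to0$. So (6) is coercive. Being an infimum of continuous functionals, $C$ is upper semicontinuous in $L^2(s\,dz)$. The direct method therefore gives a minimizer, which we may take with $F\ge0$ and $0\le h\le k$.

The potential $\mathcal V=\Delta^2z+h^2-\phi^2/g$ is bounded by (8), and the minimizer obeys
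$$sgF'=\int_0^zs\mathcal VF\,dz'=-\int_z^1s\mathcal VF\,dz'. \tag{11}$$
Iterating (11) shows that $F$ is $C^1$ on $[0,1]$, smooth at the horizon, and has $F'(0)=0$. By Gronwall's inequality, a non-negative solution of (11) that vanishes at one point vanishes identically. So either $F\equiv0$, or $F>0$ on $[0,1]$. In the second case we call the solution *nodeless*.

For $u<1$ define
$$\frac1{\lambda_c(u)^2}=\max_F\frac{\int_0^1s\,(W-u^2)F^2dz}{S[F]},\qquad W=\frac{(1-z)^2}{g}=\frac{1-z}{1+z+z^2}. \tag{12}$$
We write $\lambda_c=\lambda_c(0)$. This is the eigenvalue of [3], and we denote its positive eigenfunction by $F_c$, with $F_c(0)=1$.

For small $F$ we have $C=1+\int sWF^2+O(F^4)$. So when $\lambda>\lambda_c(u)$, a small $F$ with $h=k$ lowers $\mathcal G$ below its normal value $-\lambda^2$. **A nodeless solution therefore exists for every $\lambda>\lambda_c(u)$.**

We shall need uniform bounds. Let $\lambda\le\Lambda$ and $k\le1$, and let $c$ denote constants that depend only on $\Delta$ and $\Lambda$. Multiplying the first of eqs. (7) by $F$ gives $S\le\int s\phi^2F^2/g$. With (8) and (10), this yields $\lambda\ge\lambda_c$, $S\le c$ and $C\le c$.

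By (11), the functions $F/\max F$ are uniformly Lipschitz. Any limit of them is a non-negative, non-zero solution of an equation of the form (11) with bounded potential, and so is strictly positive. Hence
$$\max F\le c\,\min F. \tag{13}$$

### B. Comparison with arbitrary configurations

We now compare an arbitrary equilibrium configuration with one of two reference states.

- If $\lambda>\lambda_c(u)$, the reference is a nodeless solution $(F,\phi,h)$, and we set $\varepsilon=1$.
- If $\lambda\le\lambda_c(u)$, the reference is the normal state $\phi=\lambda(1-z)$, $h=k$, and we set $\varepsilon=0$.

In the second case, raising $\lambda$ at fixed $k$ cannot increase $\mathcal G+\lambda^2$ for any configuration. We may therefore assume that the normal state is marginal, and let $F$ be its positive zero mode, which also obeys (13). In both cases the reference value of the free energy is $\mathcal G_*=\int(gh'^2-\phi'^2)\,dz$.

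The first step is to average over the circle. Put
$$R=\langle|U|^2\rangle_x^{1/2},\qquad H=\min\big\{k,\ {\rm dist}(\langle A_x\rangle_x,\,2\pi\mathbb Z/\ell)\big\}.$$
The eigenvalues of $-D_x^2$ on the circle are $(2\pi N/\ell-\langle A_x\rangle_x)^2$. This and the Cauchy–Schwarz inequality give, for $i=z,\vartheta$,
$$\langle|D_xU|^2\rangle_x\ge H^2R^2,\qquad \langle|D_iU|^2\rangle_x\ge(\partial_iR)^2,\qquad \langle F_{ix}^2\rangle_x\ge(\partial_iH)^2. \tag{14}$$

Write $R=Fw$, $H=h+\delta$ and $n=sF^2$. Then $|\delta|\le k$, and $\delta=0$ at $z=0$. Insert $A_\tau=\phi+\zeta(z,\vartheta)$ in (5), with $\zeta=0$ at $z=0,1$. Using (14), and integrating by parts with the equations of the reference state, we find
$$\mathcal G-\mathcal G_*\ge\Big\langle P+\int_0^1\Big[2n(w^2-\varepsilon)X-\frac{nw^2\zeta^2}g-\zeta_z^2-\frac{\zeta_\vartheta^2}g\Big]dz\Big\rangle, \tag{15}$$
where subscripts denote derivatives and
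$$P=\int_0^1\big[n(gw_z^2+w_\vartheta^2+w^2\delta^2)+g\delta_z^2+\delta_\vartheta^2\big]dz,\qquad X=h\delta-\frac{\phi\zeta}g .$$

If $k=0$, then $\delta=0$, and the choice $\zeta=0$ gives $\mathcal G-\mathcal G_*\ge\langle P\rangle$ for every $\lambda$.

If $k>0$, the term $h\delta$ has no definite sign. We use the free function $\zeta$ to cancel its mean. Let $[\,\cdot\,]$ denote the average over $z$ with weight $n$, and choose
$$\zeta=\beta(\vartheta)\,z(1-z),\qquad \beta=\frac{[h\delta]}{[\phi\,z(1-z)/g]},$$
so that $[X]=0$. By (8), (13) and the bounds on $\lambda$ and $C$, the denominator is at least $1/c$. It follows that
$$\beta^2+[X^2]\le ck^2[\delta^2],\qquad |X|\le ck^2,\qquad \beta_\vartheta^2\le ck^2[\delta_\vartheta^2]. \tag{16}$$

Next split $w=p+q$, with $p=[w]$. From (9), (13), $s\le1$ and $\delta|_{z=0}=0$ we have
$$[q^2]\le c[gw_z^2],\qquad [\delta^2]\le c\int g\delta_z^2\,dz,\qquad [\delta_\vartheta^2]\le c\int\delta_\vartheta^2\,dz .$$
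We also have $p^2[\delta^2]\le2[w^2\delta^2]+2k^2[q^2]$.

Since $[X]=0$, the constant $\varepsilon$ in (15) may be replaced by $p^2$. The terms after $P$ are then bounded by
$$\begin{aligned}\big|[(w^2-\varepsilon)X]\big|&=\big|[(2pq+q^2)X]\big|\le ck\big([q^2]+p^2[\delta^2]\big),\\ [w^2\zeta^2/g]&\le\beta^2\big(p^2+[q^2]\big)\le ck^2\big([q^2]+p^2[\delta^2]\big),\\ \int(\zeta_z^2+\zeta_\vartheta^2/g)\,dz&\le\beta^2+\beta_\vartheta^2\le ck^2\int(g\delta_z^2+\delta_\vartheta^2)\,dz .\end{aligned}$$
After the first two lines are multiplied by $\int n\,dz$, each right-hand side is at most $ckP$. We arrive at
$$\mathcal G-\mathcal G_*\ge(1-ck)\langle P\rangle. \tag{17}$$

Suppose that $ck<1$ and $\mathcal G=\mathcal G_*$. Then $w$ is constant and $\delta=0$. Eq. (15) still holds for every $\zeta$, and its term linear in $\zeta$ forces $w^2=\varepsilon$. For $\varepsilon=0$ this is the normal state.

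For $\varepsilon=1$, the inequalities (14) must be equalities. If $k>0$, then $h<k\le\pi/\ell$ for $z>0$, so the lowest eigenvalue of $-D_x^2$ is simple. If $k=0$, then $D_xU=0$. In either case
$$|U|=F,\qquad D_xU=\pm ihU,\qquad D_zU=(F'/F)U,\qquad D_\vartheta U=0 .$$
This is the reference state up to a gauge transformation. In particular, two nodeless solutions must coincide.

### C. Phase transition

We have proved the following.

> **Result 1.** For every $\Lambda$ there is a $k_0>0$ such that the following holds when $\lambda\le\Lambda$ and $k\le k_0$. Among all equilibrium configurations, the free energy is minimized by the normal state if $\lambda\le\lambda_c(u)$, and by the unique nodeless solution if $\lambda>\lambda_c(u)$. The minimizer is unique up to gauge, except that two windings tie when $k=\pi/\ell$. At the London flux no restriction on $\lambda$ is needed.

By (4), this covers every flux once $\gamma^2\mu_*L\ge\pi\Lambda/k_0$. Uniqueness and compactness make the minimizer continuous in $\lambda$, so the transition is continuous. Some restriction on $k$ is to be expected, because numerical work finds a first-order transition at large superflow [15].

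The charge density is defined by $A_t\simeq\mu-\rho z/r_0$. In the normal state, and in either state at $u=0$, it equals $\rho=\gamma r_0^2\sigma$. Since $\sigma=\lambda$ at the transition,
$$\boxed{T_c=\frac{3\mu_*}{4\pi\lambda_c(u)}=\frac3{4\pi}\,(1-v^2)^{3/4}\sqrt{\frac{\rho}{\lambda_c(u)}}\,.} \tag{18}$$

First-order perturbation theory in (12) gives, at fixed $\mu_*$,
$$\frac{T_c(u)}{T_c(0)}=1-\frac{u^2}{2}\,\frac{\int sF_c^2\,dz}{\int sWF_c^2\,dz}+O(u^4).$$
At zero flux, $T_c$ therefore oscillates with rotation. It returns to its maximum whenever $\gamma^2v\mu_*L$ is a multiple of $2\pi$. This is the rotational form of the Little–Parks effect, whose holographic counterpart was discussed in [16].

At the London flux and fixed $\rho$, the critical temperature decreases strictly with $|v|$. The temperature and density of [8, 9] are each $\mathcal N$ times ours. Their rotation factor is accordingly
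$$\eta=\frac{\Xi^2-a^2}{\Xi^{3/2}}=\mathcal N^{1/2}(1-v^2)^{3/4}.$$
The minimum of $\eta$ and its subsequent rise come from $\mathcal N^{1/2}$, that is, from the normalization of time.

## IV. Condensation values

From now on $u=0$, so $h=0$. The minimum of $\mathcal G$ is a minimum of affine functions of $\lambda^2$ with slopes $-C$. Hence $C$ is non-decreasing in $\lambda$, and $\sigma=\lambda C$ increases continuously from $0$ to $\infty$. The states can thus be labelled by $\rho$. With $b=F(0)$,
$$\sigma=\frac{\rho}{\gamma r_0^2}=\lambda_c\frac{T_c^2}{T^2},\qquad \langle\mathcal O_\Delta\rangle=\Big(\frac{4\pi\gamma T}3\Big)^\Delta b. \tag{19}$$

### A. A bound for all temperatures

Let $\chi_0=1-z$ and $V=sF_c^2/g$, and let $K(z,z')=z_<(1-z_>)$ be the Dirichlet Green function. The operator $\mathsf T$ with kernel $K(z,z')V(z')$ is positive and self-adjoint on $L^2(Vdz)$. Using the inner product of that space, define
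$$m_0=(\chi_0,\chi_0),\qquad m_1=(\chi_0,\mathsf T\chi_0),\qquad \mathcal M=m_0+\frac{m_1}{m_0}. \tag{20}$$

The Wronskian $sg(F'F_c-FF_c')$ vanishes at both ends. Its derivative is $s(\lambda_c^2\chi_0^2-\phi^2)FF_c/g$. Because $\phi/\chi_0$ decreases, this derivative changes sign once, from negative to positive. The Wronskian is therefore non-positive, and $F\le bF_c$.

This has two consequences:
$$C\le1+m_0b^2,\qquad \phi\ge\lambda(1+b^2\mathsf T)^{-1}\chi_0\ge0 .$$
The first follows from the test function $\chi_0$. The second follows from the maximum principle, by comparison with the potential produced by $bF_c$.

Since $F$ is a positive zero mode, every admissible function $G$ satisfies
$$S[G]-\int_0^1\frac{s\phi^2G^2}g\,dz=\int_0^1sgF^2\big((G/F)'\big)^2dz\ge0. \tag{21}$$
Take $G=F_c$, and apply Jensen's inequality to the spectral measure of $\mathsf T$. This gives
$$\lambda_c^2m_0\ge\lambda^2\big(\chi_0,(1+b^2\mathsf T)^{-2}\chi_0\big)\ge\frac{\lambda^2m_0}{(1+b^2m_1/m_0)^2}.$$
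Therefore
$$\frac{T_c^2}{T^2}=\frac{\lambda C}{\lambda_c}\le(1+m_0b^2)\Big(1+\frac{m_1}{m_0}b^2\Big)\le\Big(1+\frac{\mathcal M}2b^2\Big)^2 .$$

As $T\to T_c$, we have $b\to0$ and $F/b\to F_c$ uniformly. Then $\phi/\lambda=\chi_0-b^2\mathsf T\chi_0+o(b^2)$ and $C=1+m_0b^2+o(b^2)$. The derivative of the Wronskian integrates to zero, which gives $\lambda/\lambda_c=1+b^2m_1/m_0+o(b^2)$. So the inequalities above are saturated to order $b^2$.

> **Result 2a.** For every $\Delta\ge1$, every rotation and every $T<T_c$,
> $$\langle\mathcal O_\Delta\rangle\ge\Big(\frac{4\pi\gamma T}3\Big)^\Delta\sqrt{\frac2{\mathcal M}\Big(\frac{T_c}T-1\Big)}. \tag{22}$$
> The ratio of the two sides tends to one as $T\to T_c$.

The Sturm–Liouville formulae of [9] have $1/\mathcal A$ in place of $2/\mathcal M$, where $\mathcal A=\int V\chi_0\,dz$. From $K(z,z')\le z'(1-z)$ we get $m_1<m_0(\mathcal A-m_0)$, that is, $\mathcal M<\mathcal A$. Even with the exact eigenfunction, those formulae therefore underestimate the critical amplitude by a factor greater than $\sqrt2$.

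### B. A sum rule for $m^2=-2$

For $\Delta=1,2$, put $Z=z^{\Delta-1}F$. In both cases (7) becomes
$$(gZ')'=\Big(z-\frac{\phi^2}g\Big)Z,\qquad \phi''=\frac{Z^2\phi}g .$$
These equations imply
$$\frac d{dz}\Big[g^2Z'^2+(\phi^2-zg)Z^2-g\phi'^2\Big]=-(zg)'Z^2+3z^2\phi'^2 .$$
The bracket vanishes at the horizon. Integrating, we obtain the sum rule
$$\sigma^2-Z'(0)^2-\lambda^2Z(0)^2=\int_0^1\big(2zgZZ'+3z^2\phi'^2\big)dz. \tag{23}$$

Multiplying the two field equations by $Z$ and $\phi$ respectively gives
$$\int(gZ'^2+zZ^2)\,dz=\int\frac{\phi^2Z^2}g\,dz=\lambda\sigma-\int\phi'^2dz .$$
The first term on the right of (23) obeys $|2zgZZ'|\le gZ'^2+zZ^2$. For the second term, $\phi'^2$ is decreasing, so Chebyshev's inequality gives $0\le\int3z^2\phi'^2\le\int\phi'^2$. The right side of (23) is thus at most $\lambda\sigma$ in modulus:
$$\Big|\frac{Z'(0)^2+\lambda^2Z(0)^2}{\sigma^2}-1\Big|\le\frac1C. \tag{24}$$

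To bound $C$ from below, we combine (8) with (21) for $G=z^{1-\Delta}\tilde Z$:
$$\lambda^2\int_0^{1/C}(1-Cz)^2\tilde Z^2dz\le\int_0^1(\tilde Z'^2+z\tilde Z^2)\,dz. \tag{25}$$
For $\Delta=2$ we must take $\tilde Z(0)=0$.

### C. Condensation operator with $\Delta=1$

Here $Z(0)=b$ and $Z'(0)=0$. With $\tilde Z=1$, eq. (25) gives $\lambda^2\le3C/2$, and so $1/C\le(3/2)^{1/3}\sigma^{-2/3}$. Eq. (24) then bounds $\lambda b/\sigma=\gamma^2\mu_*\langle\mathcal O_1\rangle/\rho$ at all temperatures. It also shows that $b/C\to1$ and $b\to\infty$ as $T\to0$.

To eliminate $\mu_*$ in that limit, let $Y\propto{}_2F_1(\tfrac13,\tfrac13;1;1-z^3)$, normalized by $Y(0)=1$. It is positive and decreasing, and it solves $(gY')'=zY$. The connection formula gives
$$\kappa\equiv-Y'(0)=\frac{3\,\Gamma(2/3)^3}{\Gamma(1/3)^3}.$$

The Wronskian $g(Z'Y-ZY')$ vanishes at $z=1$ and has derivative $-\phi^2ZY/g$. Hence
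$$Z\ge bY,\qquad \kappa b=\int_0^1\frac{\phi^2ZY}g\,dz. \tag{26}$$
Also, $gZ'$ vanishes at both ends and $z-\phi^2/g$ is increasing. So $Z'\le0$, and $Z\le b$.

In the variable $\bar z=bz$, the function $\chi=\phi/\lambda$ obeys $\chi_{\bar z\bar z}=(Z/b)^2\chi/g$. The coefficient tends to one locally uniformly, so $\chi\to e^{-\bar z}$. By (8) and the maximum principle, $\chi^2/g\le\chi\le e^{-Y(1)\bar z}$. Dominated convergence in (26) then gives $\kappa b/\lambda^2\to1/2$, whence $\sigma^2/b^3\to2\kappa$.

> **Result 2b.** For every $T<T_c$,
> $$\Big|\frac{\gamma^4\mu_*^2\langle\mathcal O_1\rangle^2}{\rho^2}-1\Big|\le\Big(\frac3{2\lambda_c^2}\Big)^{1/3}\Big(\frac T{T_c}\Big)^{4/3}. \tag{27}$$
> As $T\to0$,
> $$\langle\mathcal O_1\rangle\sim\sqrt{1-v^2}\;\frac{\Gamma(1/3)}{\Gamma(2/3)}\Big(\frac{\rho^2}{8\pi T}\Big)^{1/3}. \tag{28}$$

The exponent $-1/3$ was found in [3] from an approximate solution. As noted there, the divergence signals the eventual failure of the probe limit.

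### D. Condensation operator with $\Delta=2$

Here $Z(0)=0$ and $Z'(0)=b$, and $b/\sigma=\gamma\langle\mathcal O_2\rangle/\rho$. Taking $\tilde Z=1-(1-Cz)_+^3$ in (25) gives
$$\frac{\lambda^2}{9C}\le\frac95C+\frac12 .$$
Since $C\ge1$, this implies $\lambda^2\le20.7\,C^2$, and so $1/C\le20.7^{1/4}\sigma^{-1/2}$. We now use (19), (24) and $20.7^{1/4}(4\pi/3)<9$.

> **Result 2c.** For every rotation and every $T<T_c$,
> $$\Big|\frac{\langle\mathcal O_2\rangle^2}{(1-v^2)\rho^2}-1\Big|\le\frac{9\gamma^{3/2}T}{\sqrt\rho}. \tag{29}$$
> In particular,
> $$\boxed{\lim_{T\to0}\langle\mathcal O_2\rangle=\rho\sqrt{1-v^2}\,.} \tag{30}$$

The published static value is $T_c=0.1184\sqrt\rho$ [4, 8]. With it, the right side of (29) is about $1.07\,T/T_c$, and (30) reads $\sqrt{\langle\mathcal O_2\rangle}\approx8.45\,\gamma T_c$. For $v=0$, the analytic estimate of [3] is $7.9\,T_c$, and the numerical value quoted there is $8.3\,T_c$.

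## V. Stability analysis

We now allow arbitrary time dependence. Let $\Sigma$ be a spacelike slice running from the future horizon to a boundary section of constant $t$. One example is $t+(\gamma/r_0)\big(z-\int_0^zdz'/g\big)={\rm const}$. With $\hat n$ the future unit normal, the free energy of [12] is
$$E=\int_\Sigma T_{\alpha\beta}\hat n^\alpha\xi^\beta ,$$
including the scalar counterterm. Let $\mathcal Q$ be the electric flux through the boundary of $\Sigma$ at infinity, which is the total charge.

Let $\psi=z^\Delta F/\sqrt2$ and $A_*=\phi\,d\tau$ be the nodeless solution at the London flux, and let $\Phi_*=A_*\cdot\xi$. Both $\psi$ and $A_*$ are regular on the future horizon. Any other configuration can be written as $\Psi=\psi w$ and $A=A_*+\tilde A$, where $w$ is now complex. With $\tilde D=\partial-i\tilde A$ and $\tilde F=d\tilde A$, define
$$\Theta_{\alpha\beta}=\tilde F_{\alpha\kappa}\tilde F_\beta{}^\kappa-\tfrac14g_{\alpha\beta}\tilde F^2+\psi^2\Big(2\,{\rm Re}\,(\tilde D_\alpha w)^*\tilde D_\beta w-g_{\alpha\beta}|\tilde Dw|^2\Big). \tag{31}$$
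This is a Maxwell stress tensor plus a positive multiple of a massless scalar stress tensor. It therefore obeys the dominant energy condition.

We compute $T_{\alpha\beta}\xi^\beta$ in two parts. The background field strength is $F_*=d\Phi_*\wedge\xi/\xi^2$, and substituting it gives for the Maxwell part
$$T^{\rm M}_{\alpha\beta}\xi^\beta=\Theta^{\rm M}_{\alpha\beta}\xi^\beta-F_{\alpha\beta}\nabla^\beta\Phi_*-\tfrac14F_*^2\,\xi_\alpha. \tag{32}$$

For the scalar part, put
$$j=2\,{\rm Im}\,w^*\tilde Dw,\qquad B=|w|^2\psi\nabla\psi,\qquad J=2\,{\rm Im}\,\Psi^*D\Psi=\psi^2(j-2|w|^2A_*).$$
Using $\nabla^2\psi=(A_*^2+m^2)\psi$ and $\xi\cdot\nabla\psi=0$, we find
$$\begin{aligned}|D\Psi|^2+m^2|\Psi|^2&=\psi^2|\tilde Dw|^2+\nabla\cdot B-\psi^2A_*\cdot j,\\ 2\,{\rm Re}\,(D_\alpha\Psi)^*\,\xi\cdot D\Psi&=2\psi^2{\rm Re}\,(\tilde D_\alpha w)^*\,\xi\cdot\tilde Dw+\mathcal L_\xi B_\alpha-\psi^2A_{*\alpha}\,\xi\cdot j-\Phi_*J_\alpha .\end{aligned}$$
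The scalar contribution is the second line minus $\xi_\alpha$ times the first. The explicit $j$ terms cancel, because $A_*$ is parallel to $\xi$. Adding (32) and using $\nabla^\beta F_{\alpha\beta}=J_\alpha$, we obtain the exact identity
$$T_{\alpha\beta}\xi^\beta=\Theta_{\alpha\beta}\xi^\beta-\tfrac14F_*^2\,\xi_\alpha+\nabla^\beta\big(B_\alpha\xi_\beta-\xi_\alpha B_\beta-\Phi_*F_{\alpha\beta}\big). \tag{33}$$
Its component normal to $\Sigma$ uses only Gauss's law, so it holds for all initial data.

We now integrate (33) over $\Sigma$.

- The surface term vanishes at the horizon, where $\Phi_*=0$ and $\nabla\psi$ is parallel to $\xi$.
- At infinity, the $B$ term vanishes or is cancelled by the counterterm, and the last term gives $\mu_*\mathcal Q$.
- The $F_*^2$ term is the same for all configurations.

Subtracting the same identity for the background gives
$$E-E_*-\mu_*(\mathcal Q-\mathcal Q_*)=\mathcal E,\qquad \mathcal E\equiv\int_\Sigma\Theta_{\alpha\beta}\hat n^\alpha\xi^\beta\ge0. \tag{34}$$
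Outside the horizon $\xi$ is timelike, so $\mathcal E=0$ forces $\tilde F=0$ and $\tilde Dw=0$ on $\Sigma$. Gauss's law then gives $|w|=1$.

Finally, for a solution of the field equations, every term in (33) other than $\Theta_{\alpha\beta}\xi^\beta$ is divergence-free. So this current is conserved too. Its flux through the horizon is $\Theta_{\alpha\beta}\xi^\alpha\xi^\beta\ge0$. Its flux at infinity vanishes when there is no scalar source and no boundary field strength.

> **Result 3.** Let $T<T_c$, with any rotation and any $\Delta\ge1$. Among all initial data of the same charge on $\Sigma$, the nodeless solution at the London flux is the minimizer of $E$, unique up to gauge. Every smooth undriven solution satisfies $0\le\mathcal E(t)\le\mathcal E(0)$.

No smallness of the perturbation is assumed. At $v=0$, this is the statement left open in [13], and it verifies the hypothesis of the stability argument in [12].

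## VI. Conclusions

We have determined the equilibrium state of the rotating holographic superconductor without assuming homogeneity. Its critical temperature is given by (18). Rotation enters through the Lorentz factor and through the mismatch $u$ between the applied flux and the London flux. The first lowers $T_c$ at fixed density, and the second makes it oscillate. The rise of $T_c$ reported in [8, 9] disappears when temperature and density are measured in boundary proper time.

At the London flux, the condensate exists for all $T<T_c$ and obeys the bounds (22), (27) and (29). These fix its behaviour at both ends of the superconducting phase. In particular, the dimension-two condensate at zero temperature equals the rest-frame charge density. The identity (34) shows that this state is stable in the energy sense against arbitrary perturbations.

All the results are in the probe limit. We have not evaluated the constant $k_0$, and narrow cylinders far from the London flux are not covered. Result 3 applies for as long as a solution stays smooth, and it does not give a decay rate.
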